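\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{the noncoprime Fitting height conjecture for groups with abelian Fitting factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite nilpotent group $A$ act on a finite solvable group $G$. Let $\ell(A)$ be the number of prime factors of $|A|$, and let $c(G;A)$ be the number of trivial $A$-composition factors of $G$. Assume that the derived length of $G/F(G)$ equals its Fitting height, as happens when the Fitting factors or the Sylow subgroups of $G$ are abelian. We prove that the Fitting height of $G$ is at most $\ell(A)+c(G;A)$, and hence at most $\ell(A)$ if $C_G(A)=1$. No coprimeness, parity or regular orbit assumption is made, and the bound is attained for every $A$. The result follows from a bound on the length of abelian towers that holds in all finite solvable groups.
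\end{abstract}

\maketitle

\section{introduction}

Let a group $A$ act on a finite group $G$. Fine \cite{Fine} showed that $G$ need not be solvable even when $A$ fixes no nontrivial conjugacy class, and that solvability is restored if $A$ has a normal $2$-complement. Once $G$ is solvable, one wants to bound its Fitting height $h(G)$, and again the structure of $A$ matters. By Bell and Hartley \cite{BH}, every nonnilpotent group acts fixed-point-freely on solvable groups of arbitrarily large Fitting height. For nilpotent $A$, Dade \cite{Dade} gave a bound exponential in $\ell(A)$, the number of prime factors of $|A|$ counted with multiplicity. The first question below is the noncoprime Fitting height conjecture (see \cite{GE}). The second is related to Problem 21.56 of \cite{Kourovka}.

\begin{quote}
\textbf{Question 1.} \textit{Assume that $A$ is nilpotent, $G$ is solvable and $C_G(A)=1$. Is $h(G)\leq\ell(A)$?}
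\end{quote}
\begin{quote}
\textbf{Question 2.} \textit{What is the best bound when fixed points are allowed?}
\end{quote}

For coprime actions with regular orbits, Turull \cite{Turull} proved that $h(G)\leq\ell(A)+\ell(C_G(A))$. Turull and Yang \cite{TY} recently settled the coprime fixed-point-free case in general. Much less is known without coprimeness. For cyclic $A$, Jabara \cite{Jabara} obtained the bound $7\ell(A)^2$, and Ercan and G\"ulo\u{g}lu \cite{EG} answered both questions when in addition $|G|$ is odd. For nilpotent fixed-point-free $A$, they proved in \cite{GE} that $h(G)\leq\ell(A)+2$, provided that $A$ acts with regular orbits and that $G$ has an abelian Hall subgroup for the set of primes dividing $|A|$.

We answer both questions for every nilpotent $A$ and all primes, under a condition on $G$ alone. The statements use two definitions, the first of which is due to Ercan and G\"ulo\u{g}lu.

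\begin{defn}
Let $A$ act on a solvable group $G$. The \textsl{fixing size} $c(G;A)$ is the number of factors in an $A$-composition series of $G$ on which $A$ acts trivially.
\end{defn}

\begin{defn}
An \textsl{abelian tower} of length $n$ in $G$ is a sequence $X_i=N_i/C_i$ ($1\leq i\leq n$) of chief factors of $G\rtimes A$ such that $N_i\leq G$ for all $i$, and $C_i=C_G(X_{i+1})$ for $i<n$.
\end{defn}

Thus each term of the tower is an abelian normal subgroup of the group that $G$ induces on the next term. Our first result holds in every solvable group.

\begin{flushleft}
\textbf{Theorem 1.} \textit{Let a nilpotent group $A$ act on a solvable group $G$. Then every abelian tower in $G$ has length at most $\ell(A)+c(G;A)$.}
\end{flushleft}

In the second result, $d$ denotes derived length.

\begin{flushleft}
\textbf{Theorem 2.} \textit{Let a nilpotent group $A$ act on a solvable group $G$ with $d(G/F(G))=h(G/F(G))$. Then $h(G)\leq\ell(A)+c(G;A)$. In particular, $h(G)\leq\ell(A)$ if $C_G(A)=1$, and this bound is attained for every $A$.}
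\end{flushleft}

We do not settle Question 1 for all $G$. Our argument does not pass through nonabelian layers, such as an extraspecial group acting faithfully on a chief factor.

The idea of following the stabilizers of the $G$-translates of a linear functional is due to Turull and Yang; we know it from the account in \cite{EG}. Without coprimeness, a module and its dual can have very different orbits, so a small stabilizer in one layer need not give a small stabilizer in the next. We therefore carry along the nonvanishing of a relative trace as well. The main work is to preserve both conditions at once, and this rests on a theorem of Kov\'acs \cite{Kovacs} on matrix semigroups.

Here are two consequences. The second is a counterpart of Corollary 1 of \cite{Fine}.

\begin{cor}
Let a nilpotent group $A$ act on a solvable group $G$ whose Sylow subgroups are abelian. Then $d(G)\leq\ell(A)+c(G;A)$.
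\end{cor}
\begin{proof}
The nilpotent sections of $G$ are abelian, so $d=h$ for every quotient of $G$.
\end{proof}

\begin{cor}
Let $N\trianglelefteq G$, where $N$ is solvable and $G/N$ is nilpotent. If $d(N)=h(N)>\ell(G/N)$, then $C_G(a)N=G$ for some $1\neq a\in N$.
\end{cor}
\begin{proof}
Let $C$ be a Carter subgroup of $G$, so that $CN=G$. If $C\cap N=1$, then $C_N(C)=1$, contradicting Theorem 2. So we can take $1\neq a\in Z(C)\cap N$.
\end{proof}

\section{notation and conventions}

Groups are finite, modules are finite dimensional, and groups act from the right. For a nilpotent group $E$, we write $E_p$ and $E_{p'}$ for its Sylow $p$-subgroup and its $p$-complement. $C_E(\omega)$ is the stabilizer of a point and $N_E(\Omega)$ is the stabilizer of a set. The algebraic closure of $\F_q$ is denoted by $k_q$. Modules over $\F_q$ are extended to $k_q$ when needed.

Let $X$ be an elementary abelian $p$-group, $X^*=\mathrm{Hom}(X,\F_p)$, and $q\neq p$ a prime. Fix $\zeta\in k_q$ of order $p$ and set $\chi_v(x)=\zeta^{v(x)}$ for $v\in X^*$. A $k_q[X]$-module $U$ is the direct sum of the subspaces $U_v$ on which $X$ acts via $\chi_v$. The component of $u\in U$ in $U_v$ is denoted by $u_v$, and $v$ is a \textsl{weight} of $u$ iff $u_v\neq0$. Thus $C_X(u)$ is the intersection of the kernels of the weights of $u$.

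We use three known results.
\begin{itemize}
\item (Glauberman's lemma, \cite[Lemma 3.24]{Isaacs}.) Let $H,S$ be solvable groups of coprime orders, and let $H\rtimes S$ act on a set with $H$ transitive. Then $S$ has fixed points, and they form one $C_H(S)$-orbit.
\item (Coprime duality.) Let $Y$ be a module for a $p'$-group $D$ over a finite field of characteristic $p$. Then $Y$ and $Y^*$ are isomorphic $D$-sets, since each subgroup of $D$ has equally many fixed points in both.
\item (Kov\'acs \cite{Kovacs}.) Let $M$ be the multiplicative semigroup of $m\times m$ matrices over a finite field of characteristic $p$, and let $k$ be a field of characteristic not $p$. Then the ideal of $k[M]$ spanned by the singular matrices has an identity element.
\end{itemize}

\section{lemmas and proof of theorem 1}

\begin{prop}
Let $A$ be nilpotent.

(a) The number of trivial composition factors of an $A$-module $V$ in characteristic $p$ is $\dim C_V(A_{p'})$. It is zero iff $C_V(A)=0$.

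(b) If $A$ acts on a solvable group $G$ and $C_G(A)=1$, then $c(G;A)=0$.

(c) Let $A$ act on a solvable group $G$, and let $N\trianglelefteq G$ be $A$-invariant. If $c(N;A)=0$ and $G/N$ is an $r$-group, then $A$ normalizes a Sylow $r$-subgroup of $G$.
\end{prop}
\begin{proof}
Part (a) follows from $V=C_V(A_{p'})\oplus[V,A_{p'}]$, as $A$ acts on the first summand as a $p$-group.

For (b) and (c) we use induction on $|G|$. Let $M$ be a minimal normal subgroup of $GA$ contained in $G$, respectively in $N$. Say $M$ is a $p$-group. By (a), $C_M(A_{p'})=1$. So whenever $MA$ acts on a set with $M$ transitive, $A_{p'}$ has a unique fixed point, and $A$ fixes it. For (b), apply this to the $A$-invariant cosets of $M$ to get $C_{G/M}(A)=1$. For (c), apply it to the Sylow $r$-subgroups of the preimage of an $A$-invariant Sylow $r$-subgroup of $G/M$.
\end{proof}

\begin{prop}
Let $K$ be a finite field of characteristic $p\neq q$, and let $\tau$ be the matrix trace followed by the trace from $K$ to $\F_p$. Then the matrix $(\zeta^{\tau(eg)})_{e,g\in GL_m(K)}$ is invertible over $k_q$.
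\end{prop}
\begin{proof}
Let $M$ be the semigroup of all $m\times m$ matrices over $K$. Suppose that $\varphi(e)=\sum_g c_g\zeta^{\tau(eg)}$ vanishes for all invertible $e$, where $c_g=0$ for singular $g$. Then $\Phi=\sum_e\varphi(e)[e]$ lies in the singular ideal of $k_q[M]$. By Kov\'acs's theorem, $\Phi$ is a linear combination of elements $[s]\Phi$ with $s$ singular. Let $\theta_g$ be the functional $[e]\mapsto\zeta^{-\tau(eg)}$. Then $\theta_g(\Phi)=|M|c_g$, and $\theta_g([s]\Phi)=\theta_{gs}(\Phi)=0$ for singular $s$. Hence every $c_g$ is zero.
\end{proof}

The following is the property that we pass from layer to layer.

\begin{defn}
Let $E$ be nilpotent, and let $v$ be a vector of an $E$-module in characteristic $p$. A subgroup $T$ \textsl{controls} $v$ in $E$ iff $C_{E_{p'}}(v)\leq T$ and there is a $T_p$-invariant linear functional $f$ on the span of $vE_p$ such that
\[
\sum_{eT_p\in E_p/T_p}f(ve)\neq0.
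\]
\end{defn}

If $T$ controls $v$, then $T^a$ controls $va$ for all $a\in E$. Passing between $\F_p$ and $k_p$ does not affect the definition, since $f$ can be composed with a suitable $\F_p$-linear map $k_p\to\F_p$.

\begin{prop}
In the situation of Definition 3, let $P\leq E_p$. Call $e\in E_p$ \textsl{useful} iff the part of the above sum taken over the cosets in $PeT_p$ is nonzero. Then useful elements exist, and for each of them $P\cap eT_pe^{-1}$ controls $v$ in $P$.
\end{prop}
\begin{proof}
Split the sum into $P$-orbits, and use the functional $w\mapsto f(we)$.
\end{proof}

\begin{prop}
Let a nilpotent group $E$ act on an elementary abelian $p$-group $X$, and let $q\neq p$. Let $u$ be a vector of a $k_q[XE]$-module $U$, and let $v$ be a weight of $u$. Then there are a weight $v'\in vE_q$ of $u$ and a function $F=\sum_{w\in vE_q}c_w\chi_w$ with $c_{v'}\neq0$, such that whenever $F(x)\neq0$:

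(a) $C_{E_q}(v')\times C_{E_{q'}}(ux)$ controls $ux$ in $E$;

(b) $C_{E_q}(ux)$ fixes a weight of $u$ that lies in $vE_q$.
\end{prop}
\begin{proof}
Let $W$ be the span of $uXE_q$. Then $W_v$ is spanned by the vectors $(ua)_v$ with $a\in E_q$. As $L=C_{E_q}(v)$ is a $q$-group, there is a nonzero $L$-invariant functional $f$ on $W_v$. Conjugating $v$ and $f$ by an element of $E_q$, we may assume that $f(u_v)\neq0$, and we take $v'=v$. Extend $f$ by zero on the other weight spaces of $W$, and set
\[
F(x)=\sum_{aL\in E_q/L}f(uxa)=\sum_{aL\in E_q/L}f(u_{va^{-1}}a)\,\chi_{va^{-1}}(x).
\]
This function has the required form, and (a) is clear. The $q$-group $C_{E_q}(ux)$ permutes the cosets $aL$ without changing the terms $f(uxa)$. So it fixes a coset whose term is nonzero. Then $va^{-1}$ is a weight as in (b).
\end{proof}

\begin{lem}
Let a $p$-group $P$ act by affine maps on a finite affine space $\mathcal{A}$ over $\F_p$. Let $S\leq P$. Assume that some $S$-invariant translation vector $y$ satisfies $\sum_{Sb\subseteq P}yb\neq0$. Then $|C_P(\omega)|\leq|S|$ for some $\omega\in\mathcal{A}$. If $p$ is odd or $P$ has a fixed point, then $\omega$ can be chosen so that either $|C_P(\omega)|<|S|$ or $C_P(\omega)$ is conjugate to $S$ in $P$.
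\end{lem}
\begin{proof}
We have $C_P(y)=S$, since otherwise the sum vanishes. So if $P$ fixes a point $o$, we take $\omega=o+y$.

In general we use induction on $[P:S]$, the case $P=S$ being trivial. The vectors $yb$ in the sum are linearly independent, because the socle of the permutation module on the cosets of $S$ is spanned by the sum of all the cosets. Let $P_1\geq S$ be a maximal subgroup of $P$, and let $b\in P\setminus P_1$. Set
\[
z_0=\sum_{Sc\subseteq P_1}yc,\qquad z_i=z_0b^i\quad(0\leq i<p).
\]
The $z_i$ are independent, are fixed by $P_1$, and are permuted cyclically by $b$. Let $Z$ be the span of their differences. As $z_0\notin Z$, the induction hypothesis applies to $P_1$ acting on $\mathcal{A}/Z$. It gives $\omega\in\mathcal{A}$ such that $H=N_{P_1}(\omega+Z)$ has the property required of the stabilizer. Every subgroup of $H$ has this property too.

If $C_P(\omega)$ or $C_P(\omega+z_0)$ lies in $P_1$, then it lies in $H$ and we are done. Otherwise there are $b_1,b_2\in P_1b$ fixing $\omega$ and $\omega+z_0$ respectively. Then $b_1^{-1}b_2\in P_1$ sends $\omega$ to $\omega+z_0-z_1$, so it lies in $H$. The set $\{t\in Z\mid\omega+t\in\omega H\}$ is a $b_1$-invariant subgroup containing $z_0-z_1$, so it is all of $Z$. Thus $[H:C_{P_1}(\omega)]=p^{p-1}$ and $|C_P(\omega)|=p^{2-p}|H|$. This is at most $|S|$, and is less than $|S|$ for odd $p$.
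\end{proof}

\begin{lem}
Let $D$ be a nilpotent $p'$-group, let $N$ be an $\F_p[D]$-module generated by $v$, and let $q\neq p$. Let $F$ be a nontrivial $k_q$-linear combination of the characters $\chi_w$ of $N^*$, where $w$ runs over the orbit of $v$ under $\mathrm{Aut}_D(N)$. Then there is $y\in N^*$ with $F(y)\neq0$ and $C_D(y)\leq C_D(v)$.
\end{lem}
\begin{proof}
\textsl{Claim}: Let $Y$ be a $D$-module over a finite field of characteristic $p$, and let $\lambda_1,\dots,\lambda_m\in Y^*$ be linearly independent. Then there are $y_1,\dots,y_m\in Y$ with $\lambda_i(y_j)=\delta_{ij}$ such that an element of $D$ fixing all the $y_j$ fixes all the $\lambda_i$.

\textsl{Proof}: Let $\Lambda$ be the span of the $\lambda_i$. It suffices to find a subspace of $Y$, perfectly paired with $\Lambda$, whose pointwise stabilizer centralizes $\Lambda$. We use induction on $m$.

Set $S=C_D(\lambda_1)$ and $H=N_D(S)$. By coprime duality there is $y\in Y$ with $C_D(y)=S$. We can arrange that $\lambda_1(y)\neq0$. Indeed, if $\lambda_1$ is nonzero on some element of $yH$, replace $y$ by it. If not, add to $y$ a vector on which $\lambda_1$ is nonzero, taken from an $H$-invariant complement to the span of $yH$ in $C_Y(S)$. The stabilizer of the sum meets $H$ in $S$, so it equals $S$ because $D$ is nilpotent.

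Now $Y=\langle y\rangle\oplus\ker\lambda_1$ as an $S$-module. Apply the induction hypothesis to $S$, $\ker\lambda_1$ and $\{\lambda\in\Lambda\mid\lambda(y)=0\}$, and adjoin $y$ to the resulting subspace.

$\Box$ of the claim.

Write $N=\bigoplus_iL_i^{m_i}$, where the $L_i$ are nonisomorphic irreducible modules, and set $K_i=\mathrm{End}_D(L_i)$. Write $v=(\lambda_{ij})$ accordingly. As $v$ generates $N$, the vectors $\lambda_{i1},\dots,\lambda_{im_i}$ are independent over $K_i$. Apply the claim to them to get elements $y_{ij}$ of the $K_i$-dual of $L_i$, and define $y_0\in N^*$ by
\[
y_0((l_{ij}))=\sum_{i,j}\mathrm{Tr}_{K_i/\F_p}\,y_{ij}(l_{ij}).
\]
Then $C_D(y_0)\leq C_D(v)$, and the same holds for $y_0\circ e$ whenever $e\in\mathrm{Aut}_D(N)=\prod_iGL_{m_i}(K_i)$. For $g\in\mathrm{Aut}_D(N)$ we have $\chi_{g(v)}(y_0\circ e)=\prod_i\zeta^{\tau(e_ig_i)}$. By Proposition 2, the matrix of these values is a tensor product of invertible matrices. So $F(y_0\circ e)\neq0$ for some $e$.
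\end{proof}

\begin{lem}
Let a nilpotent group $E$ act on an elementary abelian $p$-group $X$, and let $q\neq p$. Let $B=P\times D\leq E_{q'}$, where $P=B_p$. Let $XB$ act on a set $\Omega$ with $X$ transitive, and let $\omega\in\Omega$. Assume that $v\in X^*$ vanishes on $C_X(\omega)$ and that $S$ controls $v$ in $P$. Let $F=\sum_{w\in vE_q}c_w\chi_w$, with $c_w\in k_q$ and $c_v\neq0$. Then there is $x\in X$ such that
\[
F(x)\neq0,\qquad C_D(\omega x)\leq C_D(v),\qquad|C_P(\omega x)|\leq|S|.
\]
If $p$ is odd or $B$ has a fixed point in $\Omega$, we may also require that either $|C_P(\omega x)|<|S|$ or $C_P(\omega x)$ is conjugate to $S$ in $P$.
\end{lem}
\begin{proof}
Call a subgroup of $P$ \textsl{small} iff it has the properties required of $C_P(\omega x)$. Subgroups of small subgroups are small.

Let $N\leq X^*$ be the span of $vB$. Its annihilator $N^{\perp}\leq X$ contains the $B$-invariant subgroup $C_X(\omega)$. So the $N^{\perp}$-orbits in $\Omega$ form an affine space $\mathcal{A}$ with translation space $N^*$, and $B$ acts on $\mathcal{A}$ by affine maps.

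Set $Q=\{a\in E_q\mid va\in N\}$. As $E_q$ centralizes $B$, this is the group $N_{E_q}(N)$, and it acts on $N$ by $B$-module automorphisms. The average of $F$ over the coset $xN^{\perp}$ is
\[
F_Q(x)=\sum_{w\in vQ}c_w\chi_w(x),
\]
which we regard as a function of the point $\omega xN^{\perp}\in\mathcal{A}$. It therefore suffices to find a point of $\mathcal{A}$ at which $F_Q\neq0$, whose stabilizer in $P$ is small, and whose stabilizer in $D$ fixes $v$.

Let $\bar v$ be the image of $v$ in $\bar N=N/[N,P]$. It generates $\bar N$ as a $D$-module. The dual of $\bar N$ is $Z=C_{N^*}(P)$. Choose a $D$-invariant complement to $[N,P]$, and let $v_1$ be the component of $v$ in $[N,P]$. Then $C_D(v)=C_D(\bar v)\cap C_D(v_1)$.

\textsl{Claim}: There is $\alpha\in\mathcal{A}$ such that $C_P(\alpha)$ is small and $N_D(\alpha+Z)\leq C_D(v_1)$.

\textsl{Proof}: Apply Lemma 1 to the quotient of $\mathcal{A}$ whose translation space is dual to the span of $vP$, taking for $y$ the functional in Definition 3. Lifting the resulting point gives $\beta\in\mathcal{A}$ with $C_P(\beta)$ small.

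Let $\mathcal{A}_0$ be the set of $D$-fixed points of $\mathcal{A}$. As $D$ is a $p'$-group, $\mathcal{A}=\mathcal{A}_0\times[N^*,D]$ as a $B$-set. Write $\beta=\alpha_0+y_2$ accordingly. The module $N^*/Z$ is dual to $[N,P]$. So by coprime duality there is $y_1\in[N^*/Z,D]$ with $C_D(y_1)=C_D(v_1)$.

Let $Y_1$ and $Y_2$ be the $D$-submodules of $[N^*/Z,D]$ generated by $y_1$ and $y_2+Z$. Choose a submodule $Y\geq Y_2$ in which each irreducible module has the larger of its multiplicities in $Y_1$ and $Y_2$. These multiplicities are at most those in $\F_p[D]$. Write $\F_p[D]=I\oplus\mathrm{Ann}(y_1)$, so that $I\cong Y_1$. Then $Y\cong I\oplus Y'$, where $Y'$ is a quotient of $\mathrm{Ann}(y_1)$. This gives an epimorphism $\F_p[D]\to Y$ whose kernel lies in $\mathrm{Ann}(y_1)$. Let $y\in[N^*,D]$ represent the image of $1$, and set $\alpha=\alpha_0+y$. Then $N_D(\alpha+Z)\leq C_D(y_1)$.

An element of $P$ fixing $\alpha$ fixes $\alpha_0$ and $y$. It then fixes $y_2$, since $y_2\in y\F_p[D]+Z$. So $C_P(\alpha)\leq C_P(\beta)$.

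$\Box$ of the claim.

All points of $\alpha+Z$ have the same stabilizer in $P$. Write them as $\alpha_0+y'+z$, where $z\in Z$ and $y'$ is a fixed vector in a $D$-invariant complement to $Z$. The stabilizer in $D$ of such a point lies in $C_D(v_1)\cap C_D(z)$.

The map $vQ\to\bar N$ is injective. Indeed, if $a\in Q$ fixes $\bar v$, then $[N,a]$ is a direct summand of the $P$-module $N$ contained in $[N,P]$, so it is zero. Hence $z\mapsto F_Q(\alpha_0+y'+z)$ is a nontrivial combination of the characters $\chi_{\bar w}$ with $\bar w\in\bar vQ$. By Lemma 2, it is nonzero at some $z$ with $C_D(z)\leq C_D(\bar v)$. This gives the required point.
\end{proof}

\begin{lem}
Let $E,X,p,q,U,u,v$ be as in Proposition 4, and assume that $T$ controls $v$ in $E$. Let $F=\sum_{w\in vE_q}c_w\chi_w$ with $c_v\neq0$. Then there is $x\in X$ with $F(x)\neq0$ and
\[
\ell(C_{E_{q'}}(ux))\leq\ell(T_{q'}).
\]
Assume further that $C_{E_{q'}}(v)$ does not fix $u_v$, which is so whenever $C_U(E_{q'})=0$. Then the inequality can be made strict, except possibly when
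\begin{equation}
p=2,\quad T_2\neq E_2,\quad\text{and }C_{E_2}(v)\text{ stabilizes }uX\text{ and has no fixed point in it.}\tag{$*$}
\end{equation}
\end{lem}
\begin{proof}
Set $B=N_{E_{q'}}(uX)=P\times D$, where $P=B_p$. It contains $C_{E_{q'}}(ux)$ for every $x\in X$. Let $f$ be as in Definition 3, and set $S_e=P\cap eT_pe^{-1}$. For each useful $e$, Proposition 3 and Lemma 3 give $x$ with $F(x)\neq0$,
\[
C_D(ux)\leq C_D(v)\leq T\qquad\text{and}\qquad|C_P(ux)|\leq|S_e|\leq|T_p|.
\]
This proves the first assertion.

Set $H=C_{E_{q'}}(v)$ and $J=H_p$. If $H$ fixes $u_v$, then the sum of the translates of $u_v$ by a transversal of $H$ in $E_{q'}$ is a nonzero element of $C_U(E_{q'})$. Assume now that $H$ does not fix $u_v$. The term $f(ve)$ is constant on each $J$-orbit in $E_p/T_p$. So a $J$-invariant set of cosets without $J$-fixed points contributes zero to the sum in Definition 3. There are three cases.

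If $H_{p'}\nleq B$, then $C_D(v)<H_{p'}\leq T$, and the inequality is strict.

Assume that $J\nleq P$. Let $L_1\geq P$ be a maximal subgroup of $L=\langle J,P\rangle$. The set of cosets $eT_p$ with $L\cap eT_pe^{-1}\leq L_1$ is $L$-invariant, as $L_1\trianglelefteq L$. It has no $J$-fixed point, as $J\nleq L_1$. So there is a useful $e$ with $eT_p$ outside this set. Then $eT_pe^{-1}\nleq P$, so $|S_e|<|T_p|$.

Finally assume that $H\leq B$. Each element of $H$ sends $u$ into $uX$, so it multiplies $u_v$ by a $p$-th root of unity. This character of $H$ is nontrivial, hence nontrivial on $J$. So $J$ has no fixed point in $uX$. Some $P$-orbit of cosets with nonzero contribution contains a $J$-fixed coset, so there is a useful $e$ with $J\leq S_e$. No $P$-conjugate of $S_e$ fixes a point of $uX$. If $p$ is odd, Lemma 3 now gives $|C_P(ux)|<|S_e|$. If $T_p=E_p$, then $S_e=P$ and the same holds. What remains is $(*)$.
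\end{proof}

By \textsl{the basic step} we mean the following combination. Given a weight $v$ of $u$ controlled by $T$, take $v'$ and $F$ from Proposition 4, and apply Lemma 4 to $v'$ and the corresponding conjugate of $T$. The resulting vector $ux$ is controlled by
\[
T'=C_{E_q}(v')\times C_{E_{q'}}(ux),\qquad\text{and}\qquad\ell(T')\leq\ell(T).
\]
The inequality is strict if $C_{E_{q'}}(v')$ does not fix $u_{v'}$ and $(*)$ fails. As $v'\in vE_q$, condition $(*)$ is the same for $v$ and $v'$.

To deal with $(*)$ we go back one more layer.

\begin{lem}
Let $q,r$ be odd primes, not necessarily distinct. Let a nilpotent group $A$ act on an $r$-group $\tilde R$, and let $\tilde RA$ act on an elementary abelian $2$-group $X$. Assume that $R=\tilde R/C_{\tilde R}(X)$ is elementary abelian and that $C_{X^*}(A)=0$. Let $u$ be a vector of a $k_q[X\tilde RA]$-module, $v\in X^*$ a weight of $u$, and $\rho\in R^*$ a weight of $v$. Assume that $T$ controls $\rho$ in $A$, and that $C_{A_2}(\rho)$ fixes no vector of $\Omega=uX\tilde R$. Then some vector of $\Omega$ is controlled in $A$ by a subgroup $T'$ with $\ell(T')\leq\ell(T)-2$.
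\end{lem}
\begin{proof}
Set $\hat P=N_{A_2}(\Omega)$ and $E=\hat P\times A_{2'}$. Then $T\cap E$ controls $\rho$ in $E$, and its $2$-complement is $T_{2'}$. Set $\hat S=C_{\hat P}(\rho)$, so that $\hat S\leq C_{A_2}(\rho)\leq T_2$.

\textsl{Claim}: Let $u'\in\Omega$. If $C_{A_2}(u')$ has order less than $|\hat S|$, or lies in a $\hat P$-conjugate of $\hat S$, then $|C_{A_2}(u')|<|T_2|$.

\textsl{Proof}: Otherwise $\hat S=C_{A_2}(\rho)$, and a $\hat P$-conjugate of this group fixes $u'$. Then $C_{A_2}(\rho)$ fixes a vector of $\Omega$, a contradiction.

$\Box$ of the claim.

The group $\tilde R$ is transitive on the $X$-orbits in $\Omega$, so $\hat P$ stabilizes one of them by Glauberman's lemma. Translating $u$ and $v$ by $\tilde R$ does not change the weights of $v$. So we may assume that $\hat P$ stabilizes $uX$. Let $K=N_{\tilde R}(uX)$, and let $\bar K$ be its image in $R$. Both are $\hat P$-invariant. For $y\in\tilde R$, the stabilizer of $uyX$ in $\tilde R$ is $K^y$, and its image in $R$ is again $\bar K$.

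\textsl{Case 1}: Some $\sigma\in\rho E$ vanishes on $\bar K$ and is a weight of a weight $w$ of $u$.

Apply Lemma 4 to $RE$ acting on $X^*$, the vector $w$, its weight $\sigma$, and the function $F=\sum_{\sigma'\in\sigma\hat P}\chi_{\sigma'}$. As $r$ is odd and $C_{X^*}(A_{2'})=0$, we get $y\in\tilde R$ with $F(y)\neq0$ and $\ell(C_{A_{2'}}(wy))<\ell(T_{2'})$.

The group $P=N_{A_2}(uyX)$ lies in $\hat P$ and fixes the coset $Ky$. So $\chi_{\sigma'}(y)$ is constant on the $P$-orbits in $\sigma\hat P$. As $F(y)\neq0$ in characteristic $2$, the group $P$ fixes some $\sigma'$. Hence $P$ lies in a $\hat P$-conjugate of $\hat S$, and the claim applies to every vector of $uyX$.

Proposition 4, applied to $XA$ and the weight $wy$ of $uy$, gives $w'\in wyA_q$ and a function $F'$. Let $D$ be the Hall $\{2,q\}'$-subgroup of $N_A(uyX)$. Lemma 3, with $B=D$ and $S=1$, gives $x\in X$ with $F'(x)\neq0$ and $C_D(uyx)\leq C_D(w')$. Thus $T'=C_{A_q}(w')\times C_{A_{q'}}(uyx)$ controls $uyx$. Its $2$-complement fixes $w'$, so $\ell(T'_{2'})<\ell(T_{2'})$. By the claim, $|T'_2|<|T_2|$.

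\textsl{Case 2}: There is no such $\sigma$.

Let $\Delta=\{2^j\sigma\mid j\geq0,\ \sigma\in\rho E\}$. The Frobenius map of $k_2$ permutes the weight spaces of $R$ in $X^*\otimes k_2$ by $\sigma\mapsto2\sigma$. So the sum of the weight spaces indexed by $\Delta$ is defined over $\F_2$, and so is the sum of the others. Accordingly, $X$ has an $RE$-invariant direct factor $Y$ such that $Y^*\otimes k_2$ is the first sum. By the hypothesis of this case, no weight of a vector in $\Omega$ has a component in $C_{Y^*}(\bar K)$. Hence $C_Y(\bar K)$ fixes every vector of $\Omega$.

Let $w\in Y^*$ be the restriction of $v$. Then $\rho$ is a weight of $w$. The basic step for $RE$ acting on $Y^*$ gives $y\in\tilde R$ with two properties: $\ell(C_{A_{2'}}(wy))<\ell(T_{2'})$, and a $\hat P$-conjugate of $\hat S$ controls $wy$ in $\hat P$.

Set $B=N_{A_{q'}}(uyX)=P\times D$, where $P=B_2\leq\hat P$. Let $\Phi$ be the set of fixed points of $K^y$ in $uyX$. By Glauberman's lemma, $\Phi$ is an orbit of $C_X(\bar K)$. Fix $u_0\in\Phi$. The group $B$ normalizes $K^y$. So it permutes the $C_X(\bar K)$-orbits in $uyX$ and stabilizes $\Phi$. Thus $YB$ acts on $\{\Phi x\mid x\in Y\}$ with $Y$ transitive, and $B$ has a fixed point there. The image of $Y$ in $\bar X=X/C_X(u_0)$ lies in $[\bar X,\bar K]$, which meets $C_{\bar X}(\bar K)$ trivially. So the stabilizer of $\Phi$ in $Y$ is $C_Y(u_0)$.

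Now $wy$ is a weight of $u_0$ with respect to $Y$. Proposition 4 for $YE$ gives a weight $w'\in wyA_q$ of $u_0$ and a function $F'$. By Proposition 3, $w'$ is controlled in $P$ by a subgroup $S$ that lies in a $\hat P$-conjugate of $\hat S$. Apply Lemma 3, in its fixed point form, to the action on the sets $\Phi x$. An element of $B$ fixing $u_0x$ stabilizes $\Phi x$. So we get $x\in Y$ such that $F'(x)\neq0$, $C_D(u_0x)\leq C_D(w')$, and $C_P(u_0x)$ has order less than $|S|$ or is conjugate to $S$ in $P$.

As $E_q=A_q$ and $C_{A_{q'}}(u_0x)\leq B\leq E$, the subgroup $T'=C_{A_q}(w')\times C_{A_{q'}}(u_0x)$ controls $u_0x$ in $A$. Its $2$-complement fixes $w'$, so $\ell(T'_{2'})<\ell(T_{2'})$. By the claim, $|T'_2|<|T_2|$.
\end{proof}

We can now prove the first theorem.

\begin{thm}
Let a nilpotent group $A$ act on a solvable group $G$. Then every abelian tower in $G$ has length at most $\ell(A)+c(G;A)$.
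\end{thm}
\begin{proof}
Let $X_i=N_i/C_i$ ($1\leq i\leq n$) be an abelian tower, where $X_i$ is a $p_i$-group. Set $V_i=X_i^*$ and $c_i=c(G/C_i;A)$. For $i>1$, the group $X_{i-1}$ is normal in $GA/C_{i-1}$ and acts faithfully on the irreducible module $V_i$. Hence $p_{i-1}\neq p_i$ and $C_{V_i}(X_{i-1})=0$. So the weights of a vector of $V_i$ are nonzero vectors of $V_{i-1}$. Also $N_i\leq C_{i-1}$, so $c_i\geq c_{i-1}+c(X_i;A)$.

We show by induction on $i$ that every nonzero $u\in V_i$ has a $G$-conjugate controlled in $A$ by a subgroup $T$ with
\[
\ell(T)\leq\ell(A)+c_i-i.
\]
For $i=n$ this gives the theorem.

For $i=1$, write $p=p_1$ and take $T=A_p\times C_{A_{p'}}(u)$. A nonzero $A_p$-invariant functional on the span of $uA_p$ is nonzero at $u$, so $T$ controls $u$. If $T=A$, then $c_1\geq1$ by Proposition 1(a).

Let $i>1$. Set $X=X_{i-1}$, and let $v$ be a weight of $u$. Then $vg$ is a weight of $ug$ for every $g\in G$. If $p_{i-1}$ is odd or $i=2$, conjugate $u$ so that $v$ is controlled as in the induction hypothesis, and apply the basic step. Condition $(*)$ fails; for $i=2$ this is due to the choice of $T$ above. So the length drops unless $c(X_i;A)\geq1$, as required.

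Assume that $p_{i-1}=2$ and $i>2$. Set $R=X_{i-2}$, and let $\rho$ be a weight of $v$. After conjugating, $\rho$ is controlled by a subgroup $T$ with $\ell(T)\leq\ell(A)+c_{i-2}-(i-2)$. Set
\[
m=c(C_{i-2}/N_{i-1};A),\qquad a=c(X;A),\qquad b=c(X_i;A).
\]
As $c_i\geq c_{i-2}+m+a+b$, it suffices to lower $\ell(T)$ by $2-m-a-b$.

The basic step for $R$ and $v$ gives a weight $\rho'\in\rho A_2$ of $v$ and $y\in N_{i-2}$ such that $T'=C_{A_2}(\rho')\times C_{A_{2'}}(vy)$ controls $vy$. Only the image of $y$ in $R$ matters here. Then apply the basic step to $X$ and the weight $vy$ of $uy$. Neither step increases the length. As $|R|$ is odd, the first step lowers it if $a=0$. So we are done unless $m=b=0$ and $a\leq1$.

Assume that $m=b=0$ and $a=1$. We may assume that the first step does not lower the length, so that $C_{A_{2'}}(\rho')$ fixes $v_{\rho'}$. The sum of the distinct $A_{2'}$-translates of $v_{\rho'}$ then spans the one-dimensional space $C_{X^*\otimes k_2}(A_{2'})$. So $A_2$ stabilizes the set $\rho'A_{2'}$. This set has odd size, so $A_2$ fixes one of its elements, and hence fixes $\rho'$. Thus $T'_2=A_2$, condition $(*)$ fails, and the second step lowers the length.

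Finally assume that $m=a=b=0$. By Proposition 1(c), $A$ normalizes a Sylow $p_{i-2}$-subgroup $\tilde R$ of $N_{i-2}/C_{i-1}$. It acts on $X$ and on $V_i$, and $\tilde R/C_{\tilde R}(X)=R$. If some weight $\sigma\in\rho A$ of $v$ is such that $C_{A_2}(\sigma)$ fixes no vector of $uX\tilde R$, then Lemma 5 finishes the proof.

Assume that there is no such $\sigma$, and take $y\in\tilde R$. By Proposition 4(b), $J=C_{A_2}(vy)$ fixes a weight of $v$ in $\rho A$. So $J$ fixes a vector $u'\in uX\tilde R$. If $J$ stabilizes $uyX$, then by Glauberman's lemma an element of $C_{\tilde R}(J)$ carries $u'X$ to $uyX$, and so $J$ has a fixed point in $uyX$. Thus $(*)$ fails in the second step, and both steps lower the length.
\end{proof}

\section{the fitting height problem}

In this section we deduce the second theorem.

\begin{thm}
Let a nilpotent group $A$ act on a solvable group $G$ with $d(G/F(G))=h(G/F(G))$. Then $h(G)\leq\ell(A)+c(G;A)$. In particular, $h(G)\leq\ell(A)$ if $C_G(A)=1$, and this bound is attained for every $A$.
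\end{thm}

In view of Theorem 1 and Proposition 1(b), two things remain. We must find an abelian tower of length $h(G)$, and we must give examples of equality. The next lemma and proposition do this.

\begin{lem}
Let $A$ act on a solvable group $G$ with $d(G/F(G))=h(G/F(G))$. Then $G$ has an abelian tower of length $h(G)$.
\end{lem}
\begin{proof}
Set $n=h(G)$, which we may assume is positive. We choose $X_n,\dots,X_1$ in turn so that $G/C_G(X_i)$ has derived length and Fitting height $i-1$.

The subgroup $F(G)$ is the intersection of the centralizers in $G$ of the chief factors of $GA$ that lie in $G$. So one of these factors, $X_n$, has $h(G/C_G(X_n))=n-1$. This quotient has derived length $n-1$ by hypothesis.

Assume that $X_{i+1}$ has been chosen, where $i\geq1$. Set $C_i=C_G(X_{i+1})$ and $H=G/C_i$. Let $H=L_0>L_1>\dots>L_i=1$ be the lower nilpotent series of $H$. Then $M=L_{i-1}$ lies in the abelian group $H^{(i-1)}$. Let $X_i$ be a minimal normal subgroup of $GA/C_i$ contained in $M$. It is centralized by $H^{(i-1)}$, so $d(H/C_H(X_i))\leq i-1$. For $i=1$ we are done.

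For $i\geq2$, the nilpotent group $L=L_{i-2}/M$ acts on $M$, and $[M,L]=M$. For each prime $p$ we have $M_p=C\times[M_p,L_{p'}]$, where $C=C_{M_p}(L_{p'})$. So $[C,L]=C$. As $L$ acts on $C$ as a $p$-group, $C=1$. Hence $L_{i-2}$ does not centralize $X_i$, and $h(H/C_H(X_i))\geq i-1$.
\end{proof}

The examples come from a standard construction (compare Gross \cite{Gross}).

\begin{prop}
Every nilpotent group $A$ acts on a solvable group $G$ with $C_G(A)=1$, abelian Fitting factors and $h(G)=\ell(A)$.
\end{prop}
\begin{proof}
Let $A=B_0>B_1>\dots>B_n=1$ be a chief series. Choose primes $p_1,\dots,p_n$ such that consecutive ones are distinct and $p_i\neq[B_{i-1}:B_i]$. We construct groups $G_i$ on which $A/B_i$ acts, starting with $G_0=1$.

The subgroup $B_{i-1}/B_i$ centralizes $G_{i-1}$, so it is normal in $\Gamma_i=G_{i-1}\rtimes(A/B_i)$. Let $W_i$ be the submodule $[\F_{p_i}[\Gamma_i],B_{i-1}]$ of the regular module, and set $G_i=W_i\rtimes G_{i-1}$. Then $C_{W_i}(B_{i-1})=0$, and $G_{i-1}$ acts faithfully on $W_i$. By induction, $C_{G_i}(A)=1$ and $F(G_i)=W_i$. So $G=G_n$ is as required.
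\end{proof}

If the primes $p_i$ are taken distinct, this group has abelian Sylow subgroups. So Corollary 1 is sharp as well.

\end{document}
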